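\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\n}{\nabla}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bU}{\mathbf{U}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{\sf Why does the Faber-Krahn inequality fail for the Stokes operator?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henrot, Mazari-Fouquer \& Privat proved that the first Dirichlet-Stokes eigenvalue of the ball of $\R^3$ is triple, and that it can be decreased to first order at fixed volume. We give a short, elementary proof of their theorem, valid in every dimension $d\geq3$. The eigenspace is identified by a scalar inequality, because each component of an admissible field has mean zero. A better domain is obtained by flattening the ball along the axis of an eigenfunction. We also recover the second-order optimality of the disc in $\R^2$.
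\end{abstract}

\paragraph{Keywords:} Faber-Krahn inequality, Spectral optimisation, Stokes operator, Twisted eigenvalue.

\paragraph{AMS Classification:} 35P15, 49Q10, 76D07.

\section{Introduction}

The first Stokes eigenvalue of a container is the slowest rate at which a small motion of a viscous fluid dies out in it. By analogy with the cooling of a solid, one could expect this rate to be smallest, for a given volume, in a ball. Henrot, Mazari-Fouquer \& Privat \cite{HMP} discovered that this is false in three dimensions. Our aim is to derive their result directly from the Rayleigh quotient.

\subsection{Setting}

\paragraph{Scope of the paper.}
For a bounded open set $\Omega\subset\R^d$, $d\geq2$, let
\[
\lambda_1(\Omega):=\min_{\bu\in V(\Omega)\setminus\{0\}}\frac{\int_\Omega\|\n\bu\|^2}{\int_\Omega\|\bu\|^2},
\qquad V(\Omega):=\{\bu\in W^{1,2}_0(\Omega;\R^d):\ \n\cdot\bu=0\}.
\]
The paper contains two proofs.
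\begin{enumerate}
\item The main one concerns the \textbf{non-optimality of the ball} in $\R^3$. Theorem \ref{Th:Main} contains all of \cite[Theorem 3]{HMP}, extends it to $d\geq3$, and provides explicit competitors. Its proof is Section \ref{Se:Main}.
\item As a complement, we use the same tools to recover the \textbf{second-order optimality of the disc} \cite[Theorem 2]{HMP}. This is Theorem \ref{Th:Plane}.
\end{enumerate}
The existence theorem of \cite{HMP} and its necessary conditions for general optimisers are neither used nor reproved.

\paragraph{Notations.}
\begin{enumerate}
\item $\B_d$, or simply $\B$, is the unit ball of $\R^d$, $\nu$ is its outer normal, and $r=\|x\|$.
\item $\|\cdot\|$ is the Euclidean norm on vectors and on matrices, and $(e_i)$ is the canonical basis of $\R^d$.
\item $E_1\subset V(\B)$ is the eigenspace of $\lambda_1(\B)$.
\item $J_n$ is the Bessel function of the first kind of order $n$, and $j_{n,1}$ is its first positive zero.
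\item A quadratic form and its symmetric bilinear form are denoted by the same letter.
\end{enumerate}

\paragraph{Precise statement of the problem.}
In scale invariant form, the question is whether $\B_d$ solves
\begin{equation}\label{Eq:Pv}
\fbox{$\displaystyle\inf_{\Omega}\ \F(\Omega),\qquad \F(\Omega):=|\Omega|^{2/d}\lambda_1(\Omega).$}
\end{equation}
In \cite{HMP} the infimum runs over quasi-open sets. Our competitors are spheroids, so the choice of class plays no role.

For $\Phi\in W^{3,\infty}(\R^d;\R^d)$ and small $t$, set $\Omega_t:=(\mathrm{Id}+t\Phi)\B$. We call $\F$ \textbf{semi-differentiable} at $\B$ if
\[
\langle\partial\F(\B),\Phi\rangle:=\lim_{t\searrow0}\frac{\F(\Omega_t)-\F(\B)}{t}
\]
exists for every such $\Phi$. The first-order optimality condition requires all these limits to be non-negative.

\subsection{Main results of the paper}

\paragraph{The ball is not optimal when $d\geq3$.}
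For $s>0$, let $S_s:=\{x:\ x_1^2+\dots+x_{d-1}^2+x_d^2/s^2<1\}$.

\begin{theorem}\label{Th:Main}
Let $d\geq3$.
\begin{enumerate}
\item[(i)] The eigenvalue $\lambda_1(\B_d)$ has multiplicity $d(d-1)/2$, which is $3$ when $d=3$.
\item[(ii)] For every $s>0$,
\begin{equation}\label{Eq:Spheroid}
\F(S_s)\leq s^{2/d}\,\frac{d+1+s^{-2}}{d+2}\,\F(\B_d).
\end{equation}
\item[(iii)] $\F$ is semi-differentiable at $\B_d$. If $\Phi$ is smooth, compactly supported and equal to $-x_de_d$ on $\B_d$, then
\[
\langle\partial\F(\B_d),\Phi\rangle\leq-\frac{4}{d(d+2)}\,\F(\B_d)<0.
\]
\end{enumerate}
Hence $\B_d$ is not a solution of \eqref{Eq:Pv}, even locally.
\end{theorem}

For instance, in $\R^3$, \eqref{Eq:Spheroid} gives $\F(S_{1/\sqrt2})\leq(108/125)^{1/3}\F(\B_3)<0.953\,\F(\B_3)$.

\begin{remark}
Our notion of semi-differentiability is the one used in the proofs of \cite[Sections 4 and 5]{HMP}. The introduction of \cite{HMP} also mentions linearity in $\Phi$, but this cannot hold at the ball. Indeed, by (iii) and symmetry each field $-x_ie_i$ gives a negative value, while their sum generates dilations and gives $0$.
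\end{remark}

\paragraph{The disc satisfies the optimality conditions.}
When $d=2$, we write $\varphi:=\langle\Phi,\nu\rangle=\sum_{n\geq0}\varphi_n$ on $\partial\B_2$, with $\varphi_n\in\operatorname{Span}\{\cos n\theta,\sin n\theta\}$.

\begin{theorem}\label{Th:Plane}
Let $d=2$ and $\omega=j_{1,1}$. The eigenvalue $\lambda_1(\B_2)=\omega^2$ is simple. For every $\Phi\in W^{3,\infty}(\R^2;\R^2)$, the map $t\mapsto\F(\Omega_t)$ is analytic near $0$ and its derivative at $0$ vanishes. If $\varphi_0=\varphi_1=0$, then
\[
\lim_{t\to0}\frac{\F(\Omega_t)-\F(\B_2)}{t^2}
=\omega^2\sum_{n\geq2}\gamma_n\|\varphi_n\|_{L^2(\partial\B_2)}^2
\geq c_0\|\varphi\|^2_{W^{\frac12,2}(\partial\B_2)},
\qquad\gamma_n:=\frac{\omega J_n(\omega)}{J_{n+1}(\omega)},
\]
where $c_0>0$ does not depend on $\Phi$.
\end{theorem}

\subsection{Bibliographical references}

\paragraph{The original proof.}
In \cite{HMP}, the space $E_1$ is determined following Saks \cite{Saks}. One invokes the spectral theorem for the curl operator, computes its six lowest eigenfields in spherical coordinates, and selects the combinations that vanish on the sphere. A general semi-differentiation theorem and a Hadamard boundary formula then lead to a $3\times3$ matrix, which is shown to have a negative eigenvalue. Here the analysis of the curl is replaced by one scalar lemma, and the boundary formula and the matrix by one test function. The pressure does not appear in the proof of Theorem \ref{Th:Main}, and no regularity theory for the Stokes system is needed.

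\paragraph{Eigenvalues of the ball.}
The value of $\lambda_1(\B_d)$ and a rotational eigenfunction are given in all dimensions by Rummler, R\r{u}\v{z}i\v{c}ka \& Th\"ater \cite{RRT}; see also \cite[Corollary 12]{RT}. They relate this value to the scalar Dirichlet problem in dimension $d+2$, the number that also appears in \eqref{Eq:Spheroid}. The Dirichlet problem under a mean zero constraint is the \emph{twisted} eigenvalue problem of Barbosa \& B\'erard \cite{BB}, studied further by Freitas \& Henrot \cite{FH}. Lemma \ref{Le:Twisted} belongs to that theory and we claim no novelty for it, although we prove it in full. Our observation is that it determines the whole first Stokes eigenspace of the ball.

\paragraph{Deformations of the domain.}
Transplanting an eigenfunction by a linear map is a classical device, see P\'olya \& Schiffer \cite{PS}. The Piola transform is the usual way to preserve incompressibility in shape calculus, see for instance \cite{GMZ}. The argument by which we differentiate a minimum is that of Danskin \cite{Danskin}.

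\paragraph{Related problems.}
Krej\v{c}i\v{r}\'ik, Lamberti \& Zaccaron \cite{KLZ} showed that the Faber-Krahn inequality also fails for the Maxwell cavity problem. De Philippis, Hirsch \& Nahon \cite{DHN} study the Lipschitz regularity of Stokes eigenfunctions on optimal sets. On simply connected planar domains, $\lambda_1$ is the buckling load of a clamped plate. For a proof of the P\'olya-Szeg\H{o} conjecture on this load, building on work announced by Tang \& Zhang, see the recent preprint of Dai, Sun \& Zhang \cite{DSZ}. None of these results is used below.

\section{Flattening the ball decreases $\F$: proof of Theorem \ref{Th:Main}}\label{Se:Main}

Sections \ref{Se:Prelim}, \ref{Se:Eigenspace} and Lemma \ref{Le:Semi} hold for every $d\geq2$.

\subsection{Preliminaries}\label{Se:Prelim}

Let $h(r)$ be the smooth radial solution of $\Delta h+h=0$ in $\R^d$ with $h(0)=1$, which is a multiple of $r^{1-d/2}J_{d/2-1}(r)$. Let $\omega=j_{d/2,1}$ be the first positive zero of $h'$. When $d=3$, we simply have $h(r)=\sin(r)/r$ and $\tan\omega=\omega$. Since $h''(0)=-1/d$, we have $h'<0$ on $(0,\omega)$. For $e\in\R^d$, set
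\[
\psi(r):=-\frac{\omega h'(\omega r)}{r},\qquad
v_e(x):=-\partial_e\big[h(\omega r)\big]=\psi(r)\langle e,x\rangle .
\]
Then $\psi>0$ on $[0,1)$, $\psi(1)=0$, and $-\Delta v_e=\omega^2v_e$ in $\R^d$.

\begin{lemma}\label{Le:Twisted}
If $v\in W^{1,2}_0(\B)$ and $\int_\B v=0$, then $\int_\B\|\n v\|^2\geq\omega^2\int_\B v^2$. Equality holds if and only if $v=v_e$ for some $e\in\R^d$.
\end{lemma}

\begin{proof}
Let $\mu>0$ be the minimum of the Rayleigh quotient over mean zero functions of $W^{1,2}_0(\B)$. The $v_e$ have mean zero and achieve equality, so $\mu\leq\omega^2$. Every minimiser satisfies
\begin{equation}\label{Eq:EL}
-\Delta v=\mu v+c\ \text{ for some }c\in\R,\qquad v\in W^{1,2}_0(\B),\qquad\int_\B v=0.
\end{equation}
If the lemma is false, \eqref{Eq:EL} has a solution $v\neq0$ that is $L^2$-orthogonal to all the $v_e$. Indeed, if $\mu<\omega^2$, testing \eqref{Eq:EL} with $v_e$ shows that any minimiser will do. If $\mu=\omega^2$, take a minimiser outside the space $\{v_e:e\in\R^d\}$ and subtract its projection on that space.

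Fix $e\neq0$. Let $\sigma$ be the reflection across $e^\perp$, and let $\B^+:=\B\cap\{\langle e,x\rangle>0\}$. The function $w:=v-v\circ\sigma$ satisfies
\[
w\in W^{1,2}_0(\B^+),\qquad-\Delta w=\mu w,\qquad\int_{\B^+}wv_e=\int_\B vv_e=0.
\]
Now $v_e$ is a positive Dirichlet eigenfunction of the Laplacian in $\B^+$. Thus $\omega^2$ is the lowest Dirichlet eigenvalue of $\B^+$, and it is simple. As $\mu\leq\omega^2$, this forces $w=0$.

Since $e$ is arbitrary, $v$ is radial. Then $v+c/\mu$ is a multiple of $h(\sqrt\mu\,r)$, so that
\[
v=C\big(h(\sqrt\mu\,r)-h(\sqrt\mu)\big),\qquad C\neq0.
\]
But $h$ is strictly decreasing on $[0,\sqrt\mu]\subset[0,\omega]$. Hence $v$ has a strict sign in $\B$, which contradicts $\int_\B v=0$.
\end{proof}

\subsection{The first eigenspace: proof of (i)}\label{Se:Eigenspace}

Every component of a field $\bu\in V(\B)$ has mean zero, since
\[
\int_\B u_i=\int_\B\langle\bu,\n x_i\rangle=-\int_\B x_i\,\n\cdot\bu=0.
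\]
Applying Lemma \ref{Le:Twisted} to each component gives $\int_\B\|\n\bu\|^2\geq\omega^2\int_\B\|\bu\|^2$, with equality exactly when $\bu=\psi(r)Ax$ for a constant matrix $A$. Moreover,
\[
\n\cdot\big(\psi(r)Ax\big)=\psi(r)\operatorname{Tr}A+\frac{\psi'(r)}{r}\langle Ax,x\rangle.
\]
This vanishes if $A$ is antisymmetric. Conversely, suppose that it vanishes in $\B$. Letting $x\to0$ gives $\operatorname{Tr}A=0$. As $\psi$ is not constant, $\langle Ax,x\rangle$ then vanishes on some sphere centred at $0$, so $A$ is antisymmetric. Therefore
\begin{equation}\label{Eq:E1}
\lambda_1(\B)=\omega^2,\qquad E_1=\{\psi(r)Ax:\ A^\top=-A\},\qquad\dim E_1=\frac{d(d-1)}2.
\end{equation}

\subsection{A test function on spheroids: proof of (ii)}

Let $\bU:=\psi(r)(-x_2,x_1,0,\dots,0)\in E_1$ and $\rho^2:=x_1^2+x_2^2$. As $d\geq3$, direct differentiation gives
\[
\|\partial_d\bU\|^2=(\psi')^2\rho^2\,\frac{x_d^2}{r^2},\qquad
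\|\n\bU\|^2=(\psi')^2\rho^2+2\psi\psi'\frac{\rho^2}{r}+2\psi^2.
\]
The last two terms add up to $\n\cdot\big(\psi^2(x_1e_1+x_2e_2)\big)$, whose integral over $\B$ is zero. On the unit sphere, the means of $x_i^2$ and of $x_i^2x_j^2$ ($i\neq j$) are $\frac1d$ and $\frac1{d(d+2)}$. In polar coordinates the radial integrals cancel, and we obtain
\[
\frac{\int_\B\|\partial_d\bU\|^2}{\int_\B\|\n\bU\|^2}
=\frac{\int_{\partial\B}\rho^2x_d^2}{\int_{\partial\B}\rho^2}=\frac1{d+2}.
\]
The last component of $\bU$ is zero, so the field $\bU(x_1,\dots,x_{d-1},x_d/s)$ is still divergence free and belongs to $V(S_s)$. Using it as a test function yields
\[
\lambda_1(S_s)\leq\frac{\int_\B\|\n\bU\|^2+(s^{-2}-1)\int_\B\|\partial_d\bU\|^2}{\int_\B\|\bU\|^2}
=\omega^2\,\frac{d+1+s^{-2}}{d+2}.
\]
Since $|S_s|=s|\B|$, this is \eqref{Eq:Spheroid}.

\subsection{The semi-differential: proof of (iii)}

\begin{lemma}\label{Le:Semi}
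For every $\Phi\in W^{3,\infty}(\R^d;\R^d)$, the map $t\mapsto\lambda_1(\Omega_t)$ has a right derivative at $0$.
\end{lemma}

\begin{proof}
Let $T_t:=\mathrm{Id}+t\Phi$ and $M_t:=I+t\n\Phi$. For small $t$, the Piola transform $P_t$, defined by
\[
(P_t\bu)\circ T_t=\frac{M_t\bu}{\det M_t},
\]
is an isomorphism from $W^{1,2}(\B;\R^d)$ onto $W^{1,2}(\Omega_t;\R^d)$, and likewise for $W^{1,2}_0$. A change of variables gives $\int_{\Omega_t}\langle P_t\bu,\n \eta\rangle=\int_\B\langle\bu,\n(\eta\circ T_t)\rangle$ for all $\eta\in C^1_c(\Omega_t)$. Thus $P_t\bu$ is divergence free if and only if $\bu$ is. Consequently $\lambda_1(\Omega_t)$ is the minimum of $a_t/b_t$ over the fixed set $V(\B)\setminus\{0\}$, where
\begin{align*}
a_t(\bu)&:=\int_{\Omega_t}\|\n P_t\bu\|^2=\int_\B\Big\|\n\Big(\frac{M_t\bu}{\det M_t}\Big)M_t^{-1}\Big\|^2\det M_t,\\
b_t(\bu)&:=\int_{\Omega_t}\|P_t\bu\|^2=\int_\B\frac{\|M_t\bu\|^2}{\det M_t}.
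\end{align*}
These integrands are quadratic in $(\bu,\n\bu)$ and in $\bu$ respectively, and their coefficients are analytic in $t$ with values in $L^\infty(\B)$. Denote the derivatives at $t=0$ by $\dot a$ and $\dot b$. By the Poincar\'e inequality we have, uniformly in $\bu\in V(\B)\setminus\{0\}$,
\begin{equation}\label{Eq:Expansion}
\frac{a_t(\bu)}{b_t(\bu)}=\frac{a_0(\bu)}{b_0(\bu)}\big(1+t\,\ell(\bu)+O(t^2)\big),
\qquad\ell:=\frac{\dot a}{a_0}-\frac{\dot b}{b_0},
\end{equation}
and $\ell$ is bounded and $W^{1,2}$-continuous on that set.

Let $m$ be the minimum of $\ell$ on the unit sphere of $E_1$. Let $\bu_t$ minimise $a_t/b_t$, with $b_0(\bu_t)=1$. Since $a_0(\bu_t)\geq\omega^2$, \eqref{Eq:Expansion} gives
\begin{equation}\label{Eq:Sandwich}
\omega^2\big(1+t\,\ell(\bu_t)+O(t^2)\big)\leq\lambda_1(\Omega_t)\leq\omega^2\big(1+tm+O(t^2)\big).
\end{equation}
In particular $\lambda_1(\Omega_t)\to\omega^2$, and then $a_0(\bu_t)\to\omega^2$ by \eqref{Eq:Expansion}. Any sequence $t\to0$ therefore has a subsequence along which $\bu_t$ converges to some $\bu\in V(\B)$, weakly in $W^{1,2}$ and strongly in $L^2$. We have $b_0(\bu)=1$ and $\omega^2\leq a_0(\bu)\leq\lim a_0(\bu_t)=\omega^2$. So $\bu\in E_1$, and the convergence is strong in $W^{1,2}$. It follows that $\liminf_{t\to0}\ell(\bu_t)\geq m$. By \eqref{Eq:Sandwich}, the right derivative exists and equals $\omega^2m$.
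\end{proof}

As $|\Omega_t|=\int_\B\det M_t$ is a polynomial in $t$, the functional $\F$ is semi-differentiable at $\B$. If $\Phi=-x_de_d$ on $\B$, then $\Omega_t=S_{1-t}$. Inequality \eqref{Eq:Spheroid} is an equality at $s=1$, so it gives
\[
\langle\partial\F(\B),\Phi\rangle\leq\Big(-\frac2d+\frac2{d+2}\Big)\F(\B)=-\frac4{d(d+2)}\F(\B).
\]
This completes the proof of Theorem \ref{Th:Main}.\qed

\section{The case of the disc: proof of Theorem \ref{Th:Plane}}

Let $d=2$ and $e_\theta:=(-\sin\theta,\cos\theta)$. By \eqref{Eq:E1}, $E_1$ is spanned by a single field $\bU=f(r)e_\theta$, which we normalise in $L^2(\B)$. It is divergence free and solves $-\Delta\bU=\omega^2\bU$ in the whole plane. Since $f(1)=0$, this equation gives $f''(1)=-f'(1)$. We set $\kappa:=f'(1)^2$ and keep the notations of the proof of Lemma \ref{Le:Semi}.

Consider the system $a_t(\bu,\cdot)=\lambda b_t(\bu,\cdot)$ on $V(\B)$, $b_t(\bu)=1$. Its linearisation in $(\lambda,\bu)$ at $(t,\lambda,\bu)=(0,\omega^2,\bU)$ is invertible, by simplicity and the Fredholm alternative. The implicit function theorem gives a locally unique analytic branch $(\lambda(t),\bu_t)$. We saw above that first eigenpairs converge, up to sign, to $(\omega^2,\bU)$. Hence $\lambda(t)=\lambda_1(\Omega_t)$, and $\F(\Omega_t)$ is analytic near $0$.

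\paragraph{Expansion of $\F$.}
Let $q_t:=a_t-\omega^2b_t$ and $\bU_t:=P_t^{-1}(\bU|_{\Omega_t})$. The field $\bU_t$ is divergence free and depends smoothly on $t$ in $W^{1,2}(\B;\R^2)$. We may thus write $\bu_t-\bU_t=t\bz+O(t^2)$ in that space. The equation for $\bU$ gives $q_t(\bU_t,\cdot)=0$ on $V(\B)$, whence
\[
\lambda(t)-\omega^2=q_t(\bu_t)=q_t(\bu_t-\bU_t)-q_t(\bU_t)=t^2q_0(\bz)-\int_{\Omega_t}g+O(t^3),
\]
where
\[
g:=\|\n\bU\|^2-\omega^2\|\bU\|^2=(f')^2+(r^{-2}-\omega^2)f^2=\kappa-2\kappa(r-1)+O\big((r-1)^2\big).
\]
We have $\int_\B g=0$, and $\partial\Omega_t$ is a polar graph $r=1+t\varphi(\theta)+O(t^2)$. With $\delta_t:=|\Omega_t|-\pi$, it follows that $\int_{\Omega_t}g=\kappa\delta_t-\kappa t^2\int_{\partial\B}\varphi^2+O(t^3)$. Therefore
\[
\lambda(t)=\omega^2-\kappa\delta_t+t^2Q+O(t^3),\qquad Q:=q_0(\bz)+\kappa\int_{\partial\B}\varphi^2.
\]
Applied to dilations, for which $\lambda(t)=\omega^2(1+t)^{-2}$, this formula shows that $\pi\kappa=\omega^2$. Multiplying it by $\pi+\delta_t$, we get for every $\Phi$
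\begin{equation}\label{Eq:F2}
\F(\Omega_t)=\F(\B)-\kappa\delta_t^2+\pi Qt^2+O(t^3).
\end{equation}
Since $\delta_t=O(t)$, the first derivative vanishes.

\paragraph{Computation of $Q$.}
Assume that $\varphi_0=\varphi_1=0$. Then $\delta_t=O(t^2)$ and, for $\bv\in V(\B)$,
\[
q_t(\bu_t-\bU_t,\bv)=(\lambda(t)-\omega^2)\,b_t(\bu_t,\bv)=O(t^2).
\]
On $\partial\B$ we have $\bu_t=0$ and $\bU_t=t(\n\bU)\Phi+O(t^2)$. Hence
\begin{equation}\label{Eq:z}
\n\cdot\bz=0,\qquad q_0(\bz,\cdot)=0\ \text{ on }V(\B),\qquad\bz=-f'(1)\varphi\,e_\theta\ \text{ on }\partial\B.
\end{equation}
If $\tilde\bz$ is another solution of \eqref{Eq:z}, then $\bz-\tilde\bz\in V(\B)$ and $q_0(\bz)-q_0(\tilde\bz)=q_0(\bz+\tilde\bz,\bz-\tilde\bz)=0$. So we may compute $Q$ with any solution, and we build one by separating variables, as in \cite{HMP}.

For $n\geq2$ we have $\omega<j_{n,1}$, so $J_n(\omega)>0$ and $\gamma_n>0$. Moreover $J_n(\omega)\sim(\omega/2)^n/n!$, so $\gamma_n\sim2n$. Thus $\gamma_n/n$ lies between two positive constants. Set
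\[
\chi_n:=f'(1)\,\frac{J_n(\omega r)-J_n(\omega)r^n}{\omega J_{n+1}(\omega)}\,\varphi_n(\theta),\qquad
\bz_n:=(-\partial_2\chi_n,\partial_1\chi_n).
\]
Since $\omega J_n'(\omega)-nJ_n(\omega)=-\omega J_{n+1}(\omega)$, we have on $\partial\B$
\[
\chi_n=0,\qquad\partial_r\chi_n=-f'(1)\varphi_n,\qquad\bz_n=(\partial_r\chi_n)e_\theta,\qquad
\partial_r^2\chi_n+\partial_r\chi_n=\Delta\chi_n=\gamma_n\partial_r\chi_n.
\]
The function $(\Delta+\omega^2)\chi_n$ is harmonic, so $(\Delta+\omega^2)\bz_n$ is a gradient. Consequently $q_0(\bz_n,\bv)=\int_{\partial\B}\langle\partial_r\bz_n,\bv\rangle$ whenever $\bv$ is divergence free and tangent to $\partial\B$. Thus $\bz_n$ solves \eqref{Eq:z} with datum $\varphi_n$, and
\[
q_0(\bz_n)=\int_{\partial\B}\partial_r^2\chi_n\,\partial_r\chi_n=\kappa(\gamma_n-1)\|\varphi_n\|^2_{L^2(\partial\B)}.
\]
The polar components of $\bz_n$ have angular frequency $n$, so these fields are mutually orthogonal for $a_0$ and $b_0$. Their Cartesian components have frequencies $n\pm1$, so $(n-1)^2b_0(\bz_n)\leq a_0(\bz_n)$. For large $n$ this gives $a_0(\bz_n)\leq2q_0(\bz_n)\leq Cn\|\varphi_n\|^2_{L^2(\partial\B)}$.

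Now $\sum_{n\geq2}n\|\varphi_n\|^2_{L^2(\partial\B)}$ is finite and comparable to $\|\varphi\|^2_{W^{1/2,2}(\partial\B)}$. Hence $\sum_{n\geq2}\bz_n$ converges in $W^{1,2}$ to a solution of \eqref{Eq:z}, and
\[
\pi Q=\omega^2\sum_{n\geq2}\gamma_n\|\varphi_n\|^2_{L^2(\partial\B)}\geq c_0\|\varphi\|^2_{W^{\frac12,2}(\partial\B)}.
\]
Together with \eqref{Eq:F2}, this proves Theorem \ref{Th:Plane}.\qed

\section{Conclusion and open problems}

The first Stokes mode of the ball rotates in a plane. A direction orthogonal to that plane carries the fraction $1/(d+2)$ of its energy, whereas stationarity under stretching would require $1/d$. Such a direction exists exactly when $d\geq3$. We leave two questions unanswered.

\paragraph{The best ellipsoid.}
Inequality \eqref{Eq:Spheroid} is only an upper bound. Is the minimum of $\F$ among ellipsoids of $\R^3$ attained by an oblate spheroid, and with which ratio of axes?

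\paragraph{Lower bounds.}
On the ball, nothing is lost when incompressibility is relaxed to the conditions $\int u_i=0$. Identifying the optimal set of $\R^3$ in a similar way would require a relaxation that is sharp on that set, and we do not know of one.

\end{document}
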